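\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notn}{Notation}

\title{The index of the electroweak sphaleron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the sphaleron of $SU(2)$ gauge theory with a Higgs doublet has Morse index exactly one, and only the six zero modes forced by symmetry, whenever $m_H\le\sqrt6\,m_W$. This range contains the measured masses. No symmetry is imposed on the variations. For arbitrary masses we show that all unstable modes are spherically symmetric. We also obtain critical points of index one in the full electroweak theory at small mixing angle.
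\end{abstract}

\section{Introduction}
Static solutions of the electroweak theory, at mixing angle zero, are critical points of the energy
\[
E(A,\Phi)=\int_{\R^3}\tfrac12|F_A|^2+2|D_A\Phi|^2+\lambda(1-|\Phi|^2)^2 .
\]
Here $A$ is an $SU(2)$ connection, $\Phi$ is a Higgs doublet, and $2\lambda=m_H^2/m_W^2$ is the squared ratio of the Higgs mass to the $W$ mass. The measured masses give $\lambda\approx1.21$.

Dashen, Hasslacher and Neveu \cite{dhn} found a spherically symmetric critical point numerically, and Burzlaff \cite{burzlaff} proved that it exists and is unstable. Manton \cite{manton} and Klinkhamer and Manton \cite{km} proposed that it is the top of the barrier between neighboring vacua, and it is now called the \emph{sphaleron}. Passage over this barrier is the mechanism by which the Standard Model violates baryon number at high temperature \cite{krs}.

This interpretation, and the semiclassical formula for the rate of passage \cite{am}, presuppose that the sphaleron has exactly one unstable direction and no zero modes other than those produced by symmetries. One unstable direction can be exhibited with a test function. To exclude a second, one has to control a system of thirteen fields around a solution that is not known in closed form. To our knowledge this has not been done rigorously for any value of $\lambda$. We do it in a range that includes the physical value:

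\begin{thm}\label{main}
Let $0<\lambda\le3$, that is, $m_H\le\sqrt6\,m_W$. Then every sphaleron has index $1$ and nullity $6$.
\end{thm}

Sphalerons are defined in Definition~\ref{sphdef}. The index, the nullity and the stability operator $L$ are defined in Definition~\ref{indexdef}. Most of the proof works for all masses:

\begin{thm}\label{allmasses}
Consider a sphaleron with any $\lambda>0$.
\begin{enumerate}[(i)]
\item Every eigenfunction of $L$ with negative eigenvalue is spherically symmetric. The kernel of $L$ is the direct sum of its spherically symmetric part and the six-dimensional space generated by translations and isorotations.
\item The index is at least $1$, and at least $\frac1{4\pi}\log(\lambda/2000)-1$.
\end{enumerate}
\end{thm}

Part (ii) shows that Theorem~\ref{main} needs some restriction on $\lambda$. Since we know the kernel, we can also turn on the mixing angle $\theta_W$, which destroys the spherical symmetry:

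\begin{cor}\label{mixing}
Let $0<\lambda\le3$. For all sufficiently small $\theta_W$, the sphaleron continues to a finite-energy critical point of the $SU(2)\times U(1)$ electroweak energy, and this critical point has index $1$.
\end{cor}

The two theorems are proved in Section~\ref{proofs}, and the corollary in Section~\ref{mixingsection}. The bound on $\theta_W$ is not explicit, and we do not claim that it reaches the measured angle.

The earlier evidence for these statements is numerical. Kunz and Brihaye \cite{kb} and Yaffe \cite{yaffe} found that a second spherically symmetric instability appears at $m_H\approx12\,m_W$, with further ones at larger masses. So the constant $\sqrt6$ should be far from optimal. Variations without spherical symmetry were studied numerically by Baacke and Lange \cite{bl}. Gervalle and Volkov \cite{gv} give a related numerical analysis for electroweak monopoles.

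The main idea comes from Liu's work \cite{liu} on rotationally symmetric shrinkers of the mean curvature flow. He splits the stability operator into Fourier modes and observes that dilations and translations supply explicit solutions in the modes $0$ and $1$. The signs of these solutions then locate the bottom of each restricted spectrum. For shrinkers they change sign, and this gives a lower bound for the index. For the sphaleron we will find variables in which they keep their sign, and this gives an upper bound. Translations were used in this way for vortices by Mironescu \cite{mironescu} and by Gustafson and Sigal \cite{gs}, who also compare the higher modes with the first. We write the sign arguments as ground state substitutions, as is done in \cite{insz}.

Three further steps are needed here. The gauge profile of the sphaleron changes sign, so the translation mode becomes a ground state only after a change of variables. The higher modes can be compared with the first only after a gauge transformation that depends on the mode. Finally, the unstable mode contains no solution coming from a symmetry, and we construct instead a comparison function with exactly one zero. Only this last step uses $\lambda\le3$.

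\section{Sphalerons}
\subsection{Definition and notation}
We identify $\R^3$ with the imaginary quaternions. The field $\Phi$ takes values in the quaternions $\mathbb H$, and $A$ is an $\R^3$-valued one-form. For $\R^3$-valued $\chi$ we put $D\chi=d\chi+A\times\chi$, and
\[
D\Phi=d\Phi+\tfrac12A\Phi,\qquad F_{ij}=\partial_iA_j-\partial_jA_i+A_i\times A_j,\qquad |F|^2=\sum_{i<j}|F_{ij}|^2 .
\]
Gauge transformations multiply $\Phi$ on the left. The energy is also invariant under \emph{isorotations}, which multiply $\Phi$ on the right by a constant unit quaternion. The group $SO(3)$ acts by conjugating the point of $\R^3$ and the values of the fields simultaneously. We call its fixed points \emph{spherically symmetric}.

Let $r=|x|$ and $\n=x/r$, and consider
\begin{equation}\label{ansatz}
A=(w(r)-1)\,\n\times d\n,\qquad \Phi=h(r)\,\n .
\end{equation}

\begin{notn}
We write $u=1+w$, $v=1-w$, $b=uv=1-w^2$, and $m=r^2h^2$.
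\end{notn}

The energy of \eqref{ansatz} and its Euler--Lagrange equations are
\begin{gather}
4\pi\int_0^\infty \Big(w'^2+\frac{b^2}{2r^2}+2r^2h'^2+h^2u^2+\lambda r^2(1-h^2)^2\Big)dr,\label{reduced}\\
w''=-\frac{wb}{r^2}+h^2u,\qquad (r^2h')'=\tfrac12u^2h-\lambda r^2h(1-h^2).\label{ode}
\end{gather}
The boundary conditions are $w(0)=1$, $h(0)=0$, $w(\infty)=-1$ and $h(\infty)=1$.

\begin{defn}\label{sphdef}
A \emph{sphaleron} is a smooth critical point of $E$ of the form \eqref{ansatz} which satisfies these boundary conditions and has $w'<0<h'$ on $(0,\infty)$.
\end{defn}

\begin{lemma}\label{decay}
Suppose that $(w,h)$ satisfies \eqref{ode} and the boundary conditions, with $u\ge0$ and $h\le1$. Then $u$, $1-h$ and all their derivatives decay exponentially.
\end{lemma}
\begin{proof}
For large $r$ we have $u''\ge u/4$, so $u=O(e^{-r/2})$. The function $z=r(1-h)$ is $o(r)$ and satisfies $z''\ge\lambda z-Ce^{-r}$ for large $r$. Compare it with $C'e^{-\delta r}+\varepsilon r$ for small $\delta>0$, and let $\varepsilon\to0$. The derivatives are then estimated from \eqref{ode}.
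\end{proof}

The second variation of \eqref{reduced} in the direction $(\alpha,\eta)$ is $8\pi\int q_{\rm rad}\,dr$, where
\[
q_{\rm rad}=\alpha'^2+2r^2\eta'^2+d_1\alpha^2+4hu\,\alpha\eta+d_2\eta^2,
\]
with $d_1=(3w^2-1)/r^2+h^2$ and $d_2=u^2+2\lambda r^2(3h^2-1)$. Dilating a solution of \eqref{ode} gives the variation $(\alpha_1,\eta_1)=(rw',rh')$, which satisfies
\begin{equation}\label{dilation}
\begin{aligned}
-\alpha_1''+d_1\alpha_1+2hu\,\eta_1&=-2h^2u,\\
-2(r^2\eta_1')'+d_2\eta_1+2hu\,\alpha_1&=4\lambda r^2h(1-h^2).
\end{aligned}
\end{equation}

Burzlaff \cite{burzlaff} shows that \eqref{reduced} has a minimizer with the given boundary values, and that this minimizer defines a smooth critical point of $E$. We check that it satisfies our definition.

\begin{lemma}
This minimizer is a sphaleron.
\end{lemma}
\begin{proof}
Truncating $w$ to $[-1,1]$ and replacing $h$ by $\min(|h|,1)$ does not raise the energy. The new pair therefore solves \eqref{ode} and is analytic for $r>0$, so it equals the old one. Since $u$ and $h$ solve linear homogeneous equations, they are positive. The second equation in \eqref{ode} excludes an interior maximum $h=1$.

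Now test \eqref{dilation} with $(\alpha,\eta)=(\alpha_1^+,-\eta_1^-)$, where $f^\pm=\max(\pm f,0)$. This is an admissible variation by Lemma~\ref{decay}. We obtain
\[
\int q_{\rm rad}(\alpha,\eta)+2hu(\alpha_1^-\eta_1^-+\alpha_1^+\eta_1^+)
=-\int 2h^2u\,\alpha_1^++4\lambda r^2h(1-h^2)\eta_1^- .
\]
The left side is nonnegative by minimality, so $\alpha_1\le0\le\eta_1$. At a zero of $\alpha_1$ or $\eta_1$, \eqref{dilation} would give the second derivative the wrong sign.
\end{proof}

\subsection{Second variation and index}
Fix a sphaleron. A variation is a pair $\psi=(a,\phi)$ of class $H^1$ on $\R^3$, and we set $\|\psi\|^2=\int|a|^2+4|\phi|^2$. The second variation
\[
Q(\psi)=\frac{d^2}{d\varepsilon^2}\Big|_{\varepsilon=0}E(A+\varepsilon a,\Phi+\varepsilon\phi)
\]
is a bounded quadratic form on $H^1$. The kernel of its bilinear form, denoted $\ker Q$, contains the gauge variations
\[
G\chi=(D\chi,-\tfrac12\chi\Phi),\qquad\chi\in H^2 .
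\]
The adjoint of $G$ is $G^*\psi=-\sum_iD_ia_i-2\im(\phi\bar\Phi)$.

\begin{defn}\label{indexdef}
The \emph{index} is the largest dimension of a subspace of $H^1$ on which $Q$ is negative definite. The \emph{nullity} is the dimension of $\ker Q/GH^2$. The \emph{stability operator} $L$ is the self-adjoint operator with quadratic form $Q(\psi)+\int|G^*\psi|^2$. We denote by $N$ the span of its eigenfunctions with eigenvalue $\le0$.
\end{defn}

\begin{propn}\label{spectral}
The spectrum of $L$ below $\min(1,2\lambda)$ is discrete. The space $N$ is finite-dimensional and consists of smooth fields with $G^*\psi=0$. The index is the number of negative eigenvalues of $L$, and $\ker Q=\ker L\oplus GH^2$.
\end{propn}
\begin{proof}
The operator $L$ has principal part $-\Delta$ and smooth bounded coefficients. After an integration by parts, and up to terms whose coefficients vanish at infinity, its form has integrand
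\[
|\nabla a|^2+4|\nabla\phi|^2+|a|^2+4|\im(\phi\bar\Phi)|^2+8\lambda(\Phi\cdot\phi)^2 .
\]
This gives the discreteness, and eigenfunctions are smooth by elliptic regularity.

For $\nu\le0$, the operator $G^*G-\nu=D^*D+h^2-\nu$ is an isomorphism $H^2\to L^2$. If $L\psi=\nu\psi$, pairing with $G\chi$ shows that $G^*\psi$ is orthogonal to its range, so $G^*\psi=0$. The case $\nu=0$ also gives $H^1=\ker G^*\oplus GH^2$, and the remaining claims follow.
\end{proof}

Away from the origin we can remove the gauge freedom algebraically. Given $\psi=(a,\phi)$, put $\chi=2\im(\phi\Phi^{-1})$ and $\tilde\psi=\psi+G\chi$. The Higgs component of $\tilde\psi$ is a real multiple of $\n$. We call $\tilde\psi$ the \emph{unitary form} of $\psi$. It does not change when a gauge variation is added to $\psi$.

\begin{lemma}\label{injective}
The map $\psi\mapsto\tilde\psi$ is injective on $N$.
\end{lemma}
\begin{proof}
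Suppose that $\tilde\psi=0$. By Lemma~\ref{profile}(i) below, $|\chi|\le C/r$ near the origin, so $\chi\in L^2$. Also $D\chi=-a\in L^2$, and hence $\chi\in H^1(\R^3)$. Then $\|\psi\|^2=-\int G^*\psi\cdot\chi=0$.
\end{proof}

Let $W=u\,\n\times d\n$, so that $D\Phi=(dh+\frac12hW)\n$. For a real function $\varphi$,
\[
2|D_{A+a}((h+\varphi)\n)|^2=2|\nabla(h+\varphi)|^2+\tfrac12(h+\varphi)^2|W+a|^2 .
\]
For $(a,\varphi\n)$ compactly supported in $\R^3\setminus\{0\}$ it follows that
\begin{equation}\label{Qunitary}
\begin{aligned}
Q={}&\int|d_Aa|^2+2\sum_{i<j}F_{ij}\cdot(a_i\times a_j)\\
&+\int h^2|a|^2+4h\varphi\,W\cdot a+|W|^2\varphi^2+4|\nabla\varphi|^2+4\lambda(3h^2-1)\varphi^2 .
\end{aligned}
\end{equation}

\begin{propn}\label{known}
Translations and isorotations generate a six-dimensional subspace $K\subseteq\ker L$, on which $SO(3)$ acts as on $\R^3\oplus\R^3$.
\end{propn}
\begin{proof}
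Let $\xi\in\R^3$. Up to gauge, the translation and the isorotation generated by $\xi$ are
\[
(\iota_\xi F,\,D_\xi\Phi)\qquad\text{and}\qquad\big(D(\Phi\xi\bar\Phi),\,\tfrac12(1-h^2)\Phi\xi\big).
\]
They solve the linearized equations and decay exponentially, so they lie in $\ker Q$. Their unitary forms are
\begin{equation}\label{zeromodes}
\big(\iota_\xi F+D(W(\xi)),\,h'(\xi\cdot\n)\n\big)\qquad\text{and}\qquad\big(D(\n\xi\bar\n),\,0\big).
\end{equation}
Since $h'>0$ and $D(\n\xi\bar\n)=W\times\n\xi\bar\n$, these span a space of dimension six. Now project onto $\ker L$ along $GH^2$.
\end{proof}

\section{Spherical symmetry}
\subsection{Estimates for the profile}
\begin{notn}
A dot denotes $r\,d/dr$. We use the positive functions $\omega=-\dot w$, $p=\dot h/h$ and $\mu=m/\omega$.
\end{notn}
By \eqref{ode},
\begin{equation}\label{system}
\begin{gathered}
\dot b=2w\omega,\qquad\dot\omega=\omega+wb-mu,\qquad\dot m=2(1+p)m,\\
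\dot p=-p-p^2+\tfrac12u^2-\lambda r^2(1-h^2).
\end{gathered}
\end{equation}

\begin{lemma}\label{sign}
Let $X$ and $B$ be smooth on $(0,\infty)$. Suppose that $X$ is bounded near $0$, that $B$ has a positive limit at $0$, and that $\dot X+BX>0$ wherever $X\le0$. Then $X>0$.
\end{lemma}
\begin{proof}
The function $X\exp\int_1^rB\,dr/r$ tends to $0$ at the origin. If $X(r_1)\le0$, this function has a nonpositive minimum on $(0,r_1]$. Its derivative there is $\le0$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{profile}
For every $\lambda>0$ the following hold.
\begin{enumerate}[(i)]
\item $h^2\ge\lambda r^2/(\lambda r^2+5)$. In particular $h'(0)>0$, and $p\to1$ as $r\to0$.
\item The function $c=b-w\omega$ is positive.
\item $b<\omega+m$.
\item $\dot\mu>0$, and $\mu\to0$ as $r\to0$. Where $w\ge0$, we have $\dot\mu\ge\mu(1+2p-w+\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
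(i) Let $H=s/\sqrt{s^2+5}$, where $s=\sqrt\lambda\,r$. Then
\[
H''+\frac2rH'-\frac2{r^2}H+\lambda H(1-H^2)=\frac{3\lambda s^3}{(s^2+5)^{5/2}}\ge0 .
\]
Since $u<2$, the function $h$ satisfies the opposite inequality. Hence
\[
\big(r^2H^2(h/H)'\big)'\le\lambda r^2hH(h^2-H^2).
\]
At the left end of a component of $\{h<H\}$ we have $r^2H^2(h/H)'\le0$, also when that end is the origin. So $h/H$ decreases on the component. This is impossible, because $h/H\to1$ at the right end.

(ii) By \eqref{system}, $\dot c+c=\omega^2+b^2+wmu$. If $c\le0$ then $w>0$, so Lemma~\ref{sign} applies.

(iii) For $X=\omega+m-b$ we have $\dot X+wX=v\omega+(1+2p)m>0$.

(iv) We have $\dot\mu/\mu=1+2p-wb/\omega+u\mu$. This is positive where $w<0$. Where $w\ge0$, insert $b/\omega<1+\mu$. Near the origin we get $\dot\mu\ge\mu$, so $\mu\to0$.
\end{proof}

The next lemma is the source of the restriction on $\lambda$.

\begin{lemma}\label{light}
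If $\lambda\le3$, then $4(p-w)+3\mu>0$ on $(0,\infty)$.
\end{lemma}
\begin{proof}
Put $z=\frac34\mu$ and $X=p-w+z$. Consider a point where $X\le0$, so that $0<z<w<1$. By \eqref{system},
\[
\dot p-\dot w=-(p-w)(1+p+w)+\tfrac12b+\omega-\lambda r^2(1-h^2).
\]
Adding the bound for $\dot z$ from Lemma~\ref{profile}(iv) and using $p-w=X-z$, we get
\begin{equation}\label{Xineq}
\dot X+(1+p+w-3z)X\ge M+\omega-\lambda r^2(1-h^2),
\end{equation}
where $M=z(2+3w-\frac53z)+\frac12(1-w^2)$.

We claim that $M\ge M_0:=10z/(2+3z)$. As $M$ is concave in $w$, it is enough to check the endpoints. At $w=1$ we have $M=5z-\frac53z^2$, and at $w=z$ we have $M\ge2z+\frac12$. The claim then follows from
\begin{align*}
(5z-\tfrac53z^2)(2+3z)-10z&=z^2(\tfrac{35}3-5z)>0,\\
(2z+\tfrac12)(2+3z)-10z&=6z^2-\tfrac92z+1>0 .
\end{align*}

Let $y=\lambda r^2$. Since $\lambda\le3$, we have $\omega=3r^2h^2/(4z)\ge yh^2/(4z)$. By Lemma~\ref{profile}(i), the right side of \eqref{Xineq} is at least
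\[
\frac1{y+5}\Big(\frac{y^2}{4z}-(5-M_0)y+5M_0\Big).
\]
The quadratic has discriminant $25z(z-2)/(2+3z)^2<0$, so it is positive. Since $1+p+w-3z\to3$ at the origin, Lemma~\ref{sign} gives $X>0$.
\end{proof}

\subsection{Fourier modes}
We regard $\R^3\setminus\{0\}$ as $(0,\infty)\times S^2$. In this subsection $\nabla$ is the Levi-Civita connection of the unit sphere, $J=\n\times{}$, and $e_1$, $e_2=Je_1$ is an orthonormal frame of the unit sphere. An $\R^3$-valued one-form can be written uniquely as
\[
a(\partial_r)=T\n+JU,\qquad a(e)=(e\cdot JV)\,\n+J\Omega e\quad(e\in TS^2).
\]
Here $T$ is a function, $U$ and $V$ are tangent to $S^2$, and $\Omega$ is an endomorphism of $TS^2$.

Let $Y$ run through an orthonormal basis of real spherical harmonics. If $Y$ has degree $\ell$, put $t=\sqrt{\ell(\ell+1)/2}$. For $\ell\ge1$ put $Z=\nabla Y/t$, and let $S=\nabla Z+tY\,\mathrm{Id}$, which is symmetric and trace-free. Then
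\begin{equation}\label{harmonics}
\int_{S^2}|Z|^2=2,\quad\int_{S^2}|S|^2=2(t^2-1),\quad\dv Z=-2tY,\quad\dv S=-(t^2-1)Z .
\end{equation}
The fields $Z,JZ$ form an orthogonal basis of the vector fields on $S^2$. The fields $S,JS$ with $\ell\ge2$ form one of the trace-free symmetric tensors. So every $(a,\varphi\n)$ is a sum of modes of two types, with coefficients depending on $r$:
\[
\begin{array}{c|ccccc}
&\Omega&V&U&T&\varphi\\\hline
\text{type I}&\alpha Y\,\mathrm{Id}+\sigma S&\beta Z&\rho Z&0&\eta Y\\
\text{type II}&\alpha YJ+\sigma JS&\beta JZ&\rho JZ&\epsilon Y&0
\end{array}
\]
Coefficients that do not occur are set to zero. Thus $\epsilon=0$ in type I, $\eta=0$ in type II, $\sigma=0$ if $\ell\le1$, and $\beta=\rho=0$ if $\ell=0$. We write $\ba=(\alpha,\beta,\sigma,\rho,\epsilon)$, and we put $\delta=1$ in type I and $\delta=0$ in type II.

\begin{propn}\label{modes}
If $\psi\in C_c^\infty(\R^3\setminus\{0\})$, then $Q(\psi)=2\sum\int_0^\infty q_t\,dr$, where the sum is over the modes of $\tilde\psi$, and
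\begin{align*}
q_t={}&\mathcal Y_t+m(\rho^2+\tfrac12\epsilon^2)+h^2\big(\alpha^2+\beta^2+(t^2-1)\sigma^2\big)\\
&+4hu\,\alpha\eta+2r^2\eta'^2+(d_2+4t^2)\eta^2,\\[2pt]
\mathcal Y_t={}&(\alpha'+t\rho+w\epsilon)^2+(\beta'+w\rho+t\epsilon)^2+(t^2-1)(\sigma'-\rho)^2-2w'(\alpha\epsilon+\beta\rho)\\
&+r^{-2}\Big[2\delta(t\beta-w\alpha)^2+\big(t\alpha-w\beta+(t^2-1)\sigma\big)^2-b\alpha^2+b(t^2-1)\sigma^2\Big].
\end{align*}
\end{propn}
\begin{proof}
We have $Q(\psi)=Q(\tilde\psi)$, so \eqref{Qunitary} applies. For a function $f$ and a tangent field $X$, the ansatz \eqref{ansatz} gives
\begin{equation}\label{covariant}
D_e(f\n+X)=(\nabla_ef-w\,e\cdot X)\,\n+\nabla_eX+wf\,e .
\end{equation}
It also gives $F(\partial_r,e)=w'Je$ and $F(e_1,e_2)=-b\,\n$. Put $\mathcal C\Omega=J\big((\nabla_{e_1}\Omega)e_2-(\nabla_{e_2}\Omega)e_1\big)$. Then
\begin{align*}
d_Aa(\partial_r,e)&=\big(e\cdot J(V'+wU+J\nabla T)\big)\n+J(\Omega'-\nabla U+wTJ)e,\\
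d_Aa(e_1,e_2)&=(\dv V+w\tr\Omega)\,\n+wV+\mathcal C\Omega .
\end{align*}
Therefore the first line of \eqref{Qunitary} is the integral over $(0,\infty)\times S^2$ of
\begin{multline*}
|V'+wU+J\nabla T|^2+|\Omega'-\nabla U+wTJ|^2+2w'\big(T\tr(J\Omega)-U\cdot V\big)\\
+r^{-2}\big[(\dv V+w\tr\Omega)^2+|wV+\mathcal C\Omega|^2-2b\det\Omega\big].
\end{multline*}
We have $\mathcal C(Y\,\mathrm{Id})=-tZ$, $\mathcal CS=\dv S$ and $\mathcal C(J\Omega)=J\mathcal C\Omega$. Also $2\det\Omega=|\Omega|^2-2|\Omega_0|^2$, where $\Omega_0$ is the trace-free symmetric part of $\Omega$. Hence different modes are orthogonal in each term, and by \eqref{harmonics} a single mode contributes $2\mathcal Y_t$.

For the second line of \eqref{Qunitary}, use $r^2|a|^2=r^2(T^2+|U|^2)+|V|^2+|\Omega|^2$, together with $r^2W\cdot a=u\tr\Omega$ and $r^2|W|^2=2u^2$.
\end{proof}

Take $\chi=\theta(r)JZ$ in type I, and $\chi=f(r)Y\n-\theta(r)Z$ in type II. By \eqref{covariant}, the coefficients of $D\chi$ are
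\begin{equation}\label{gauge}
\Gamma_t=(-t\theta-wf,\;-w\theta-tf,\;\theta,\;\theta',\;f'),
\end{equation}
where $f=0$ in type I, and the entry $\sigma$ is omitted when $t=1$.

\begin{propn}\label{knownmodes}
The unitary forms of the elements of $K$ have degree one. Translations have type I, with coefficients
\[
\alpha_0=-\frac{u+\omega}r,\qquad\beta_0=-\frac ur,\qquad\rho_0=-\frac u{r^2},\qquad\eta_0=h' .
\]
Isorotations have type II, with $\alpha=\beta=-u$ and $\rho=\epsilon=0$. Both solve the Euler--Lagrange equations of $q_1$.
\end{propn}
\begin{proof}
Scale $\xi$ so that $Y=\xi\cdot\n$ is normalized. Then $\xi=Y\partial_r+Z/r$, so $\iota_\xi F$ has $(\alpha,\beta,\rho)=(w',-b/r,-w'/r)$. Now apply \eqref{gauge} to \eqref{zeromodes}. The field $W(\xi)$ corresponds to $\theta=u/r$, and $\n\xi\bar\n=Y\n-Z$ corresponds to $f=\theta=1$. The last claim holds because $K\subseteq\ker Q$.
\end{proof}

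\section{Spectrum of the stability operator}\label{spectrum}
This section treats every mode except the one of degree zero and type II. We write $q\simeq q^*$ if $q-q^*$ is the $r$-derivative of a quadratic expression in the coefficients. In each mode we find $q^*\simeq q_t$ with $q^*\ge0$ pointwise, and we determine when $q^*$ vanishes identically on $(0,\infty)$. These are local statements about arbitrary smooth coefficients.

\subsection{Degrees zero and one}
\begin{propn}
In degree zero and type I, $q_0\simeq q^*\ge0$, and $q^*\equiv0$ only if $\alpha=\eta=0$.
\end{propn}
\begin{proof}
Here $q_0=q_{\rm rad}$. Put $\alpha=\alpha_1x_1$ and $\eta=\eta_1x_2$, and recall that $\alpha_1<0<\eta_1$. Subtracting $(\alpha_1\alpha_1'x_1^2+2r^2\eta_1\eta_1'x_2^2)'$ and using \eqref{dilation}, we get
\begin{align*}
q^*={}&\alpha_1^2x_1'^2+2r^2\eta_1^2x_2'^2+2hu|\alpha_1|\eta_1(x_1-x_2)^2\\
&+2h^2u|\alpha_1|x_1^2+4\lambda r^2h(1-h^2)\eta_1x_2^2 .\qedhere
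\end{align*}
\end{proof}

\begin{propn}\label{rotation}
In degree one and type II, $q_1\simeq q^*\ge0$, and $q^*\equiv0$ only for multiples of the isorotation mode.
\end{propn}
\begin{proof}
Put $\alpha+\beta=ux_1$ and $\alpha-\beta=vx_2$. The equations \eqref{ode} give $u''=(h^2-wv/r^2)u$ and $v''=wuv/r^2-h^2u$. Subtracting $\frac12(uu'x_1^2+vv'x_2^2)'$ from $q_1$ therefore leaves
\[
q^*=\tfrac12u^2(x_1'+\rho+\epsilon)^2+\tfrac12v^2(x_2'+\rho-\epsilon)^2+h^2vx_2^2+m(\rho^2+\tfrac12\epsilon^2).
\]
This vanishes only if $x_2=\rho=\epsilon=0$ and $x_1$ is constant.
\end{proof}

In type I the coefficient of $\alpha\beta$ in $q_1$ is $-6w/r^2$, which changes sign. This is why we change variables before dividing by the translation mode.

\begin{propn}\label{translation}
In degree one and type I, $q_1\simeq q^*\ge0$, and $q^*\equiv0$ only for multiples of the translation mode.
\end{propn}
\begin{proof}
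Replace $\beta$ and $\rho$ by $I=\beta-w\alpha$ and $R=\alpha'+\rho$. Subtracting $\big(w'\alpha(2I+w\alpha)\big)'$ and using \eqref{ode}, we find
\begin{align*}
q_1\simeq{}&R^2+(I'+wR)^2-2w'IR+m(\alpha'-R)^2+2r^2\eta'^2-2h^2I\alpha+4hu\,\alpha\eta\\
&+\big(h^2+(2+w^2)/r^2\big)I^2+h^2v\,\alpha^2+(d_2+4)\eta^2 .
\end{align*}
For the translation mode, $I_0=-c/r$. By Lemma~\ref{profile}(ii) we thus have $I_0<0$, $\alpha_0<0$ and $\eta_0>0$. Moreover $R_0=k_1+k_2$, where
\[
k_1=(\omega-wb)/r^2,\qquad k_2=h^2u=m(\alpha_0'-R_0).
\]
With $P=I_0'+wR_0$, the Euler--Lagrange equation for $R$ reads $w'I_0-wP=k_1$.

Now put $I=I_0x_1$, $\alpha=\alpha_0x_2$ and $\eta=\eta_0x_3$. Subtract the derivative of $PI_0x_1^2+k_2\alpha_0x_2^2+2r^2\eta_0\eta_0'x_3^2$ and complete the squares. The result is
\begin{align*}
q^*={}&(I'+wR-Px_1)^2+m(\alpha'-R-ux_2/r^2)^2+2r^2\eta_0^2x_3'^2\\
&+(R-k_1x_1-k_2x_2)^2+\sum_{i,j}M_{ij}x_ix_j ,
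\end{align*}
where $M(r)$ is a symmetric matrix with $M_{13}=0$, $M_{23}=2hu\,\alpha_0\eta_0<0$, and
\[
M_{12}=-k_1k_2-h^2I_0\alpha_0=-\frac{h^2}{r^2}\big(c\,\omega+b(b+\omega)\big)<0 .
\]
The translation mode solves the Euler--Lagrange equations of $q^*$, and it makes the four squares vanish. Hence $M$ annihilates $(1,1,1)$, and so
\[
\sum_{i,j}M_{ij}x_ix_j=|M_{12}|(x_1-x_2)^2+|M_{23}|(x_2-x_3)^2 .
\]
Thus $q^*\ge0$. If $q^*\equiv0$, then $x_1=x_2=x_3$ is constant and $R=R_0x_1$.
\end{proof}

\subsection{Higher degrees}
The density $q_t$ is not monotone in $t$, because of terms such as $2t\alpha'\rho$. We remove these terms by a gauge variation, and then undo that variation in degree one.

\begin{propn}
In degree $\ell\ge2$ and either type, $q_t\simeq q^*\ge0$, and $q^*\equiv0$ only if all coefficients vanish.
\end{propn}
\begin{proof}
Evaluated on $\Gamma_t$, the five squared expressions in $\mathcal Y_t$ are $-w'f$, $-w'\theta$, $0$, $(w^2-t^2)f$ and $-b\theta$. Since $\delta f=0$, the bilinear form of $\mathcal Y_t$ satisfies
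\begin{equation}\label{polar}
\mathcal Y_t(\Gamma_t,\ba)=-w'(f\alpha+\theta\beta)'+\frac{wb}{r^2}(f\alpha+\theta\beta)\simeq h^2u\,(f\alpha+\theta\beta).
\end{equation}

Given $\ba$, choose $\theta$ and $f$ so that $\hat\ba=\ba+\Gamma_t$ satisfies
\[
\hat\alpha=(t+1)\hat\sigma,\qquad\text{and in type II also}\qquad\hat\beta=0 .
\]
In type I this means $(2t+1)\theta=\alpha-(t+1)\sigma$. In type II it is a linear algebraic system with determinant $t(2t+1)-w^2>0$. In both types $\hat\epsilon\hat\beta'=f\hat\beta=f\eta=0$. Let $\ba^\sharp=\hat\ba-\Gamma_1$, regarded as a mode of degree one and the same type. It has the same $\rho$ and $\epsilon$ as $\ba$.

We compare $q_t(\ba,\eta)$ with $q_1(\ba^\sharp,\eta)$. Applying \eqref{polar} for $t$ and for $1$ gives
\[
\mathcal Y_t(\ba)-\mathcal Y_1(\ba^\sharp)\simeq\mathcal Y_t(\hat\ba)-\mathcal Y_1(\hat\ba)-2(t-1)h^2uf\theta .
\]
On the right, the terms $2(t-1)\hat\alpha'\hat\rho$ and $-2(t^2-1)\hat\sigma'\hat\rho$ cancel. What remains is $\mathcal Y_t(\hat\ba)-\mathcal Y_1(\hat\ba)=(t^2-1)P_1$, where
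\[
P_1=\hat\sigma'^2+\Big(2\hat\rho^2+\frac{4w}{t+1}\hat\rho\hat\epsilon+\hat\epsilon^2\Big)
+\frac{2\hat\beta^2-8w\hat\beta\hat\sigma+(4t^2+4t+b)\hat\sigma^2}{r^2}.
\]
Next, $\alpha=\hat\alpha+t\theta+wf$, $\beta=\hat\beta+w\theta+tf$ and $\sigma=\hat\sigma-\theta$. The terms in $\hat\sigma\theta$ cancel in the same way, and
\[
\alpha^2+\beta^2+(t^2-1)\sigma^2-(\alpha^\sharp)^2-(\beta^\sharp)^2=(t^2-1)(\hat\sigma^2+2\theta^2+f^2)+4(t-1)wf\theta .
\]
Finally $\alpha-\alpha^\sharp=(t-1)\theta$. Altogether,
\[
q_t(\ba,\eta)\simeq q_1(\ba^\sharp,\eta)+(t^2-1)(P_1+P_2),
\]
where
\[
P_2=h^2\Big(\hat\sigma^2+2\theta^2+f^2-\frac{2v}{t+1}f\theta\Big)+\frac{4u}{t+1}h\theta\eta+4\eta^2 .
\]
Since $t>1$ and $|w|<1$, the form $P_1$ is positive definite in $(\hat\sigma',\hat\rho,\hat\epsilon,\hat\beta,\hat\sigma)$. Since $u,v<2$ and one of $f,\eta$ is absent, $P_2$ is positive definite as well. We finish by applying Proposition~\ref{rotation} or~\ref{translation} to $q_1(\ba^\sharp,\eta)$.
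\end{proof}

\section{Unstable variations}
In the remaining mode, of degree zero and type II, the density is
\[
q_{\rm odd}=(\alpha'+w\epsilon)^2-2w'\alpha\epsilon+\frac{m-b}{r^2}\alpha^2+\frac m2\epsilon^2 .
\]
Let $i_{\rm odd}$ denote the index of $\int q_{\rm odd}\,dr$ on pairs $\alpha,\epsilon\in C_c^\infty(0,\infty)$.

\subsection{Construction of unstable variations}
For large $\lambda$, the core of the sphaleron resembles the equator map $x/|x|$ into $S^3$. The second half of the next proof is the familiar argument for the instability of that map \cite{jk}.

\begin{lemma}\label{unstable}
We have $i_{\rm odd}\ge1$ and $i_{\rm odd}\ge\frac1{4\pi}\log(\lambda/2000)-1$.
\end{lemma}
\begin{proof}
For $\alpha=wf$ and $\epsilon=-f'$, the equations \eqref{ode} give
\begin{equation}\label{test}
q_{\rm odd}=(ww'f^2)'+\tfrac12mf'^2-h^2wf^2 .
\end{equation}
Let $r_0$ be the zero of $w$. Let $f$ rise from $0$ to $1$ on $[\varepsilon,2\varepsilon]$, with $|f'|\le2/\varepsilon$, and then stay equal to $1$. Use the resulting $(\alpha,\epsilon)$ on $(0,r_0]$ and extend it by zero. This pair is Lipschitz, and $\int q_{\rm odd}\to-\int_0^{r_0}h^2w<0$ as $\varepsilon\to0$. After mollifying we get $i_{\rm odd}\ge1$.

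Next we show that $w>\frac12$ on $(0,\frac1{20}]$. We have $u''\le(1+2/r^2)u$, while $u_*=(1+1/r)e^{-r}$ satisfies the corresponding equality. Hence $u'u_*-uu_*'$ decreases to $0$, and
\[
\omega/u\le-ru_*'/u_*\le1+r^2 .
\]
On the other hand, $\omega>b-r^2$ by Lemma~\ref{profile}(iii). At the point where $w=-\frac12$, these two bounds give $r^2>\frac16$. So if $w(\frac1{20})\le\frac12$, then $|w|\le\frac12$ and $\omega>\frac12$ on $[\frac1{20},\frac25]$. But then $w$ drops by more than $\frac12\log8>1$ on this interval, which is a contradiction.

Now let $\lambda>2000$. On $[\sqrt{5/\lambda},\frac1{20}]$ we have $h^2\ge\frac12$ by Lemma~\ref{profile}(i). For $f=r^{-1/2}k(\log r)$ supported there, \eqref{test} gives
\[
\int q_{\rm odd}\,dr\le\frac12\int\big(r^2f'^2-\tfrac12f^2\big)dr=\frac12\int\big(k'(\tau)^2-\tfrac14k(\tau)^2\big)d\tau .
\]
The $\tau$-interval has length $l=\frac12\log(\lambda/2000)$, so the last form has index at least $l/(2\pi)-1$.
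\end{proof}

\subsection{A comparison function with one zero}
Let $g=\mu-2w$. By Lemma~\ref{profile}(iv), $\dot g>0$ and $g\to-2$ at the origin. Also $g>0$ where $w\le0$. So $g$ has exactly one zero $r_1$, and this zero is simple.

\begin{lemma}\label{onezero}
Suppose that $\lambda\le3$ and $\alpha(r_1)=0$. Then $q_{\rm odd}\simeq q^*\ge0$, and $q^*\equiv0$ only if $\alpha=\epsilon=0$.
\end{lemma}
\begin{proof}
The function $x=\alpha/g$ is smooth. Using $\omega g=m-2w\omega$, we have
\[
q_{\rm odd}-\Big(\frac{2\omega g}rx^2\Big)'=\Big(\alpha'+w\epsilon-\frac{2\omega}rx\Big)^2+\frac m2\Big(\epsilon+\frac{2x}r\Big)^2+\frac{\Sigma}{r^2}x^2,
\]
where
\[
\Sigma=(m-b)g^2-2(\dot\omega-\omega)g+2\omega\dot g-4\omega^2-2m .
\]
By \eqref{system}, $\dot\omega-\omega=-w(m-b)-m$ and $\omega\dot g=2(1+p)m-\mu\dot\omega+2\omega^2$. Substituting these gives
\[
\Sigma=(m-b)\mu^2+4m(p-w+\mu).
\]
By Lemma~\ref{profile}(iii), $(m-b)\mu^2>-\omega\mu^2=-m\mu$. Hence $\Sigma>m\big(4(p-w)+3\mu\big)$, which is positive by Lemma~\ref{light}.
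\end{proof}

\subsection{Proof of the main theorems}\label{proofs}
\begin{lemma}\label{rigid}
Let $\psi\in N$. Suppose either that $\tilde\psi$ has no component of degree zero, or that $\lambda\le3$ and its component of degree zero and type II has $\alpha(r_1)=0$. Then $\psi\in K$.
\end{lemma}
\begin{proof}
Choose radial cutoffs $\zeta_j\in C_c^\infty(\R^3\setminus\{0\})$, equal to $1$ for $1/j\le r\le j$, such that $\zeta_j\psi\to\psi$ in $H^1$. The unitary form of $\zeta_j\psi$ agrees with $\tilde\psi$ for $1/j<r<j$, and for large $j$ it satisfies the same hypothesis. By Proposition~\ref{modes}, Section~\ref{spectrum} and Lemma~\ref{onezero}, $Q(\zeta_j\psi)$ is a sum of integrals of nonnegative densities. So each mode of $\tilde\psi$ satisfies
\[
2\int_{1/j}^jq^*\,dr\le Q(\zeta_j\psi).
\]
The right side tends to $Q(\psi)\le0$. Hence $q^*\equiv0$ in every mode, and $\tilde\psi$ is the unitary form of an element of $K$. Lemma~\ref{injective} gives $\psi\in K$.
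\end{proof}

\begin{proof}[Proof of Theorem~\ref{allmasses}]
The action of $SO(3)$ commutes with $L$ and with $\psi\mapsto\tilde\psi$. Let $\psi\in N$ be an eigenfunction, and let $\psi_0$ be its average over $SO(3)$. By Lemma~\ref{rigid}, $\psi-\psi_0\in K$. If the eigenvalue is negative, this forces $\psi=\psi_0$. Since $K$ contains no invariant vector other than $0$, (i) follows. By Proposition~\ref{modes} the index is at least $i_{\rm odd}$, so (ii) follows from Lemma~\ref{unstable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{rigid}, the linear functional $\psi\mapsto\alpha(r_1)$ on $N$ has its kernel inside $K$. Thus $\dim N\le7$. But $N$ contains the six-dimensional space $K\subseteq\ker L$, and by Theorem~\ref{allmasses}(ii) it contains an eigenfunction with negative eigenvalue. So $L$ has exactly one negative eigenvalue, and $\ker L=K$. Now apply Proposition~\ref{spectral}.
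\end{proof}

\section{Nonzero mixing angle}\label{mixingsection}
Let $s=\tan\theta_W$, and let $\mathbf i,\mathbf j,\mathbf k$ be the quaternion units. The full electroweak energy involves a further real one-form $B$:
\[
E_s(A,\Phi,B)=\int\tfrac12|F_A|^2+\tfrac12|dB|^2+2\big|D_A\Phi-\tfrac s2B\,\Phi\mathbf k\big|^2+\lambda(1-|\Phi|^2)^2 .
\]
Fix a sphaleron $(A,\Phi)$ with $\lambda\le3$, and put $\Xi=\Phi\mathbf k\bar\Phi$. For $(\psi,B)$ in $\mathcal X=H^1\times\dot H^1$, define
\[
\mathcal E_s(\psi,B)=E_s(A+a+sB\,\Xi,\;\Phi+\phi,\;B).
\]
Both $D\Xi$ and $\Xi\Phi-\Phi\mathbf k$ decay exponentially, and the curvature contains no term quadratic in $B$. Since $B\in L^6$ and $\psi\in L^2\cap L^6$, it follows that $\mathcal E_s$ is a continuous polynomial in $(s,\psi,B)$. In Corollary~\ref{mixing} the index is that of its Hessian on $\mathcal X$, or equivalently on compactly supported variations.

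\begin{proof}[Proof of Corollary~\ref{mixing}]
\emph{Step 1: fixing the gauge.} Let $\mathcal S=\{G^*\psi=0,\ \dv B=0\}\subset\mathcal X$. The $SU(2)$ gauge transformations $\exp\chi$, with $\chi\in H^2$, act smoothly on $\mathcal X$. Since $G^*G$ is an isomorphism, the implicit function theorem moves every small $(\psi,B)$ into $\{G^*\psi=0\}$ by such a transformation, which depends smoothly on $(s,\psi,B)$.

For the same reason, at every small point the $SU(2)$ gauge directions complement $\ker G^*$ in $H^1$. Compactly supported $U(1)$ gauge directions add gradients to $B$. So $\mathcal S$ and the gauge directions span a dense subspace of $\mathcal X$. Hence a small critical point of $\mathcal E_s|_{\mathcal S}$ is a critical point of $\mathcal E_s$, with the same index.

\emph{Step 2: existence.} By Theorem~\ref{main} and Proposition~\ref{spectral}, the Hessian of $\mathcal E_0|_{\mathcal S}$ at the origin is a Fredholm form with one negative direction and kernel $K$. The Lyapunov--Schmidt reduction gives a smooth map $z_s$ from a neighborhood of $0\in K$ to $K^\perp\subset\mathcal S$, depending smoothly on $s$, with $z_0(0)=0$. The small critical points of $\mathcal E_s|_{\mathcal S}$ are the points $\kappa+z_s(\kappa)$ for which $\kappa$ is a critical point of
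\[
\Theta_s(\kappa)=\mathcal E_s(\kappa+z_s(\kappa)).
\]
Their index is $1$ plus the index of $\Theta_s$ at $\kappa$.

The rotations given by conjugation with $\mathbf i,\mathbf j,\mathbf k$ preserve $\mathcal E_s$ and $\mathcal S$, provided that we reverse the sign of $B$ for the first two. Thus $\Theta_s$ is invariant under a group which fixes no nonzero vector of $K$. So $0$ is a critical point of $\Theta_s$, and $z_s(0)$ is one of $\mathcal E_s$.

\emph{Step 3: the index.} It suffices to show that $\Theta_s$ is constant near $0$. Let $\gamma=(y,\mathcal R,\vartheta)$ range over a small closed six-dimensional ball, where $y\in\R^3$, $\mathcal R$ is a rotation about an axis orthogonal to $\mathbf k$, and $\vartheta\in\R$. Pull the fields back by $x\mapsto\mathcal Rx+y$, and multiply the Higgs field on the right by $e^{\vartheta\mathbf k}$. This replaces $\n$ by $\n_\gamma=\n(\mathcal Rx+y)e^{\vartheta\mathbf k}$. Then apply the gauge transformation $\exp(\zeta\log(\n\n_\gamma^{-1}))$, where $\zeta$ is a cutoff with $\zeta=0$ for $r\le1$ and $\zeta=1$ for $r\ge2$.

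These operations preserve $E_s$ and the condition $\dv B=0$. Together they change $A$, $\Phi$ and $\Xi$ only by exponentially decaying fields, which depend smoothly on $\gamma$. So they define an invertible affine map of $\mathcal X$, jointly continuous in $\gamma$, $s$ and the point. Apply this map to $z_s(0)$, return to $\mathcal S$ by Step 1, and let $\kappa_s(\gamma)$ be the $K$-component of the result. Then $\kappa_s(\gamma)$ is a critical point of $\Theta_s$, and it is continuous in $(s,\gamma)$.

On the sphaleron, a rotation of space is gauge equivalent to the isorotation about the same axis. Hence $\kappa_0$ is smooth, and by Proposition~\ref{known} its derivative at the center of the ball is an isomorphism onto $K$. By the homotopy invariance of the Brouwer degree, the image of $\kappa_s$ contains a neighborhood of $0$ for all small $s$. Every point of this neighborhood is critical for $\Theta_s$, so $\Theta_s$ is constant near $0$. Therefore $z_s(0)$ has index $1$.
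\end{proof}

\end{document}
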